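# PUSHED FRONTS AND WAVELENGTH TRIPLING IN A POTENTIAL NON-GRADIENT SYSTEM

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The invasion of an unstable periodic state is studied in the Modified Cahn-Hilliard equation at long wavelengths, where weak coupling approximations do not apply. Marginal stability is proved to fail in an open range of parameters, even if the exact Bloch spectrum is used. The front is at least 12% faster than the marginal velocity, and it triples the wavelength by annihilating two out of every three kinks. A permanent pushed front with these properties is constructed, and step initial conditions are shown to follow the same cycle over exponentially many wavelengths.

## 1. Introduction.

This paper deals with the decay of a periodic pattern by front propagation. San Miguel, Montagne, Amengual and Hernández-García[1,2] found such a "second front" in the Modified Cahn-Hilliard (MCH) equation, a model for transient patterns in nematics. They computed its velocity from marginal stability, with a weak coupling approximation for the Bloch spectrum. Their simulations supported this description at short wavelengths. At long wavelengths the front was too slow to be followed.

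A front moving at the marginal velocity is called pulled, and a faster front with a steep leading edge is called pushed[3,4]. The closest rigorous work on periodic states is due to Scheel. He constructed coarsening fronts for the Allen-Cahn equation[5] and, at every velocity, wavelength-doubling fronts for the Cahn-Hilliard equation, for which he also computed the linear predictions[6]. These existence results do not decide which Cahn-Hilliard front is selected. Pushed pattern-forming fronts invading *uniform* states have been seen numerically in a Cahn-Hilliard equation with a different nonlinearity[7], and their selection has been proved in the FitzHugh-Nagumo system[8]. We show here that the MCH equation, with its usual cubic term, has a pushed second front. To our knowledge this is the first proof that a coarsening front in these models outruns the marginal velocity.

The results are stated in Sect. 2. In Sect. 3 we derive equations for the kinks of the pattern, with error bounds. They reduce to a lattice model, analyzed in Sect. 4. In Sect. 5 the MCH equation is followed through the annihilation of two kinks, and the proofs are completed in Sect. 6.

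## 2. Is the second front always pulled?

The MCH equation is

$$\partial_t\psi=(a-\partial_x^2)\,[\partial_x^2\psi+c\psi-b\psi^3],\qquad a,b,c>0. \tag{2.1}$$

Its stationary solutions include the stable states $\psi_\pm=\pm\sqrt{c/b}$ and the unstable periodic states $\psi_q$, $0<q<\sqrt c$. For small $q$, $\psi_q$ is an array of kinks, which we place at $x=j\pi/q$. We define

$$\ell=\frac{\pi\sqrt{2c}}{q},\qquad s=\frac{\pi\sqrt a}{q},\qquad v_0=(2c)^{3/2}\,\frac{2s\,(2\cosh s-1)}{\sinh s}\,e^{-\ell}. \tag{2.2}$$

The marginal velocity $v_s$ is the smallest one such that localized solutions of (2.1), linearized around $\psi_q$, decay in every faster frame.

Let $\cosh s_*=53/6$, which corresponds to $a\approx0.83\,q^2$. We prove the following **for all $s$ in an open interval around $s_*$ and all sufficiently large $\ell$.**

1.- **Marginal velocity:** Solutions of the linearized equation with smooth, compactly supported data are bounded by a constant times $5^{-q(x-3.42v_0t)/\pi}$. Hence

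$$v_s\le3.42\,v_0. \tag{2.3}$$

2.- **Front selected by a step:** Join $\psi_q$, on $x>0$, through its kink at $x=0$ to a uniform state $\psi_\pm$ or to any $\psi_{q_1}$ with $q_1\le q/2$, as described in Sect. 3. Then the pairs of kinks $(0,1),(3,4),(6,7),\dots$ annihilate in this order, and the kinks $2,5,8,\dots$ survive. In each of the first $e^{\ell/2}$ cycles the front advances $3\pi/q$, with a mean velocity

$$3.84\,v_0\le v\le6.4\,v_0,\qquad\text{so that}\quad v>1.12\,v_s. \tag{2.4}$$

3.- **Permanent pushed front:** There is a solution, defined for all real $t$, such that

$$\psi\Big(x+\frac{3\pi}{q},\,t+\frac{3\pi}{qv}\Big)=-\psi(x,t),\qquad|\psi-\psi_q|\le C\,5^{-q(x-vt)/\pi}, \tag{2.5}$$

with $v$ as in (2.4). As $x\to-\infty$ it approaches, locally uniformly, the family of translates of $\psi_{q/3}$.

The decay rate in (2.5) matters. Fast fronts can be sustained by slowly decaying tails, but the linearized dynamics cannot carry a tail as steep as this one faster than $3.42\,v_0$.

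## 3. Kink dynamics for long-wavelength patterns

Rescaling $x$ by $\sqrt{2c}$ and $t$ by $4c^2$, and writing $\psi=\sqrt{c/b}\,u$, we have

$$u_t=\Gamma m,\qquad m=u_{xx}-W'(u),\qquad\Gamma=\alpha^2-\partial_x^2, \tag{3.1}$$

with $W=(1-u^2)^2/8$ and $\alpha=s/\ell$. The kinks of $\psi_q$ are now a distance $\ell$ apart. A single kink is $\tanh(x/2)$. Its free energy is $E_0=2/3$ and its derivative is $2\rho$, with $\rho=\frac14\,\mathrm{sech}^2(x/2)$. Solutions of (3.1) can be continued as long as they are bounded. The sign $\lesssim$ hides constants independent of $\ell$.

Reductions to kink positions go back to Kawasaki and Ohta[9]. For finitely many separated kinks they are justified in Refs. 10-12. We need a version for infinitely many kinks, with errors that vanish on $\psi_q$.

We use the profiles of Carr and Pego[10]. Take positions $x_j$, signs $\sigma_j=(-1)^j$ and domains $(x_j,x_{j+1})$ of lengths $\ell_j$. There may be a first kink, with an infinite domain on its left. On each domain take the stationary solution of sign $\sigma_j$ which vanishes only at its ends. Gluing these with a fixed cutoff within distance 1 of each kink gives a function $U$. The initial condition in statement 2 is such a $U$, up to a global sign.

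Let $\beta(L)$ be the first integral $W-u_x^2/2$ on a domain of length $L$, and put $\beta_j=\beta(\ell_j)$, $F_j=\beta_j-\beta_{j-1}$. The standard properties of these profiles are

$$\beta(L),\,-\beta'(L)=8e^{-L}(1+o(1)),\qquad\frac{\partial U}{\partial x_j}=-2\sigma_j\,\rho(x-x_j)+O(e^{-d/4-|x-x_j|/2}). \tag{3.2}$$

Here $d$ is the shortest length. The second relation can be differentiated in $x$, and $\partial U/\partial x_j$ vanishes outside $(x_{j-1}-1,x_{j+1}+1)$. The residual $R=U_{xx}-W'(U)$ is supported in the gluing intervals. In the $j$-th one $R,R_x=O(F_j)$ and $\int RU_x=-F_j$. A stationary domain has free energy $E_0-\int_L^\infty\beta$.

We write $u=U+w$ and fix the $x_j$ by $\int w\,\chi(x-x_j)\,dx=0$, where $\chi\ge0$ is a smooth bump supported in $[-1,1]$. In this section we assume

$$\ell_0\ge d_0,\qquad\ell_j\ge\ell/2\quad(j\ne0),\qquad\|w\|_{H^1}\le\delta\ \text{ on every domain}, \tag{3.3}$$

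with constants $\delta$ small and $d_0$ large.

**Local estimates.** The operator $-\partial_x^2+W''(\tanh(x/2))$ is nonnegative, with kernel spanned by $\rho$ and a spectral gap. It is therefore coercive on functions orthogonal to $\chi$. By a partition of unity, $-\partial_x^2+W''(U)$ is coercive on our $w$. For any weight $\vartheta$ with $|\vartheta'|/\vartheta$ small, testing $m-R=w_{xx}-W''(U)w+O(w^2)$ with $\vartheta w$ gives

$$\int\vartheta\,(w^2+w_x^2+w_{xx}^2)\lesssim\int\vartheta\,(m^2+R^2). \tag{3.4}$$

Let $\rho_j$ be $\rho(x-x_j)$, cut off at a large distance $r_0\le d/2$ and normalized. Testing the same identity with $\rho_j$ gives

$$\int m\rho_j=-\tfrac12\sigma_jF_j+O\big(e^{-r_0/2}+\sup|w|\big)\big(|F_j|+\|e^{-|x-x_j|/4}w\|_2\big). \tag{3.5}$$

Thus $m$ is pinned at each kink. For $k\ne0,1$, Eq. (3.4) with an exponential weight absorbs the last term, so that near $x_k$

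$$|m(x)|\lesssim(1+|x-x_k|)^{1/2}\,\|m_x\|_{L^2(x_{k-1},x_{k+1})}+e^{-\ell/C}. \tag{3.6}$$

Pinning screens distant kinks from each other. To express this, fix a small $\eta>0$ and let $\theta_j=1$ on $[x_{j-2},x_{j+2}]$. Moving outwards, let $\theta_j$ drop by a factor $\ell^{-2\eta}$ after each kink other than 0 and 1. The drop follows a power of the distance and is completed within $\ell/10$ of the kink. With $\kappa=(1+\text{distance to the nearest kink})^{-1}$,

$$|\theta_j'|+|\theta_j''|\lesssim\eta\,\kappa\,\theta_j,\qquad\theta_j^{1/2}\le\omega_{j-k}\ \text{ on domain }k,\qquad\omega_n\equiv\ell^{-\eta(|n|-5)_+}.$$

The local excess energy, dissipation and force are

$$\mathcal E_j=\int\theta_j\big[\tfrac12w_x^2+W(U+w)-W(U)-W'(U)w\big],$$

$$D_j=\int\theta_j(\alpha^2m^2+m_x^2),\qquad\Phi_j^2=\sum_k\theta_j(x_k)F_k^2.$$

By coercivity, $\mathcal E_j$ is comparable to $\int\theta_j(w^2+w_x^2)$. Differentiating the conditions which define the $x_k$ gives $\sum_k\theta_j(x_k)\dot x_k^2\lesssim D_j$.

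Hardy's inequality, applied to $\theta_j^{1/2}m$ on each side of each kink, bounds $\int\theta_j\kappa^2m^2$ by a multiple of $D_j+\sum_k\theta_j(x_k)(\int m\rho_k)^2$. We combine it with (3.5), and with (3.4) for a slowly varying weight equivalent to $\theta_j\kappa^2$. The result is

$$\int\theta_j\kappa^2(m^2+w^2+w_x^2+w_{xx}^2)\lesssim D_j+\Phi_j^2. \tag{3.7}$$

Dropping the index $j$, we now compute

$$\dot{\mathcal E}=-\int\big[\theta(m-R)+\theta'w_x\big](\Gamma m-U_t)+\int\theta\,U_t\,O(w^2)+\int\theta_t\,O(w^2+w_x^2).$$

The main term is $-\int\theta m\Gamma m=-D-\int\theta'mm_x$, and $\int\theta R\,\Gamma m=O(\Phi\sqrt D)$. By (3.7), all other terms are small multiples of $D+\Phi^2$:

- Those containing $\theta'$ carry a factor $\eta$, after one integration by parts in $\Gamma m$.
- In $\int\theta(m-R)U_t$ we move the linearized operator onto $\theta U_t$ and use (3.2). This term and $\int\theta U_t\,O(w^2)$ carry a factor $\eta+\delta+e^{-d_0/4}$.
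- The last term carries a factor $\eta\delta$, because $\theta\le\theta(x_k)$ where the drop attached to kink $k$ takes place.

Since $\mathcal E\lesssim\ell^2(D+\Phi^2)$ by (3.4), we obtain

$$\dot{\mathcal E}_j+C^{-1}(D_j+\ell^{-2}\mathcal E_j)\le C\Phi_j^2. \tag{3.8}$$

Suppose that $\Phi_j\le\bar\Phi(t)$, where $\bar\Phi$ changes by a factor $1+o(1)$ over times $\ell^2$. Integrating (3.8), and using Schwarz's inequality on intervals of that length,

$$\sqrt{\mathcal E_j(t)}\lesssim e^{-t/C\ell^2}\sqrt{\mathcal E_j(0)}+\ell\,\bar\Phi(t),\qquad\int_0^t|\dot x_j|\lesssim\int_0^t\sqrt{D_j}\lesssim\ell\sqrt{\mathcal E_j(0)}+\int_0^t\bar\Phi. \tag{3.9}$$

**Equations of motion.** Assume in addition that $\ell_0\ge16\ln\ell$ and $\sup_j\mathcal E_j\le\ell^{-12}$, and take $r_0=6\ln\ell$. Let $\phi_j$ be the bounded function with $\phi_j(x_k)=\delta_{jk}$ and $\Gamma\phi_j=0$ between kinks. Then $\Gamma\phi_j=\sum_k\sigma_j\sigma_kA_{jk}\,\delta(x-x_k)$, where $A$ is symmetric and tridiagonal:

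$$A_{jj}=\alpha(\coth\alpha\ell_{j-1}+\coth\alpha\ell_j),\qquad A_{j,j+1}=\alpha/\sinh\alpha\ell_j.$$

We test (3.1) with $\rho*\phi_j$, with $\rho$ cut off as above. The right-hand side is given by (3.5). On the left-hand side we need $\rho*\rho*\phi_j$ at $x_k$. The even part of $\phi_j$ around that point is $\delta_{jk}\cosh\alpha x-\sigma_j\sigma_kA_{jk}\sinh(\alpha|x|)/2\alpha$, and $\int|x|\,\rho*\rho=2+O(\ell^{-4})$. Therefore

$$\sigma_j\sigma_k(\rho*\rho*\phi_j)(x_k)=(c_1I-c_2A)_{jk},\qquad c_1,c_2=1+O(\ell^{-2}).$$

Up to a term $O(\ell^{-4}\sqrt{D_j})$, $\int w_t\,\rho*\phi_j$ is the time derivative of $\int w\,\rho*\phi_j$. We absorb this integral, multiplied by $(c_1I-c_2A)^{-1}$, into corrected positions $\xi_j=x_j+O(\ell\sqrt{\mathcal E_j})$. They satisfy

$$\big[(c_1I-c_2A)\dot\xi\,\big]_j=\tfrac14(AF)_j+O(\ell^{-3})\big(\Phi_j+\sqrt{D_j}\big). \tag{3.10}$$

With $p_j=1/\sinh\alpha\ell_j$ and $n_j=\tanh(\alpha\ell_j/2)$, the driving term is

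$$\alpha^{-1}(AF)_j=p_{j-1}(\beta_j-\beta_{j-2})+p_j(\beta_{j+1}-\beta_{j-1})+(n_{j-1}+n_j)(\beta_j-\beta_{j-1}). \tag{3.11}$$

The small term $c_2A\dot\xi$ has to be kept, because a collapse moves kinks by distances of order $\ell$.

## 4. A lattice model for the front

Suppose that $\ell_j=\ell-z_j$ with $z_j=O(1)$ for $j\ge0$, and that $\ell_j\ge1.001\,\ell$ for $j<0$. We put

$$f_j=e^{z_j},\qquad\epsilon=\frac1{2\cosh s-1},\qquad\tau=\Omega t,\qquad\Omega=\frac{2\alpha e^{-\ell}}{\epsilon\sinh s}.$$

In the original units $\Omega\ell$ is the velocity $v_0$. In this section dots denote $d/d\tau$. The leading terms of (3.10) are

$$\dot z_0=\gamma f_0-(1-\epsilon)f_1-\epsilon f_2,$$

$$\dot z_j=(\mathcal Lf)_j\equiv2f_j-(1-\epsilon)(f_{j-1}+f_{j+1})-\epsilon(f_{j-2}+f_{j+2}),\qquad j\ge1, \tag{4.1}$$

with $f_{-1}=0$ and $\gamma=2-\epsilon\sinh s\,(\coth s-\coth\alpha\ell_{-1})$. We take $s=s_*$, so that $\epsilon=0.06$ and $1.9965<\gamma\le2$.

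For a sequence $\zeta_j$, let $X_j=5^{j-3}\zeta_j$ and $N^2=\sum X_j^2$. Expanding the square shows that

$$\sum_j25^{j-3}\zeta_j(\mathcal L\zeta)_j=\Lambda N^2-0.7512\sum_j(X_{j-1}+\nu X_j+X_{j+1})^2, \tag{4.2}$$

with $\nu=4.888/3.0048$ and $\Lambda=2+0.7512\,(2+\nu^2)<5.491$. This is a lattice form of the weighted estimate of Collet and Eckmann[13].

Let $\mathcal K$ be the convex set of sequences such that, for some $k\in[0,0.0066]$,

$$(z_0+k)^2+\sum_{j\ge1}25^jz_j^2\le0.06^2. \tag{4.3}$$

We now show that *for initial data in $\mathcal K$, $f_0$ diverges at a time $T$, the other $f_j$ remain bounded, and*

$$0.47<T<0.78,\qquad\sum_{j\ge3}25^{j-3}z_j(T)^2\le0.0596^2. \tag{4.4}$$

**A reference curve.** Let $g_j=f_j-1$ and $y=1-1/f_0$. Initially $-0.069\le y\le0.059$, and the divergence is $y=1$. We compare $g_1$ and $z_2$ with

$$P=\sqrt{1-y}\;P_0-1,\qquad P_0=1+0.56y-0.035y^2-0.24y^3,$$

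$$Q=\frac{0.06}{\gamma}\,[\ln(1-y)+y]+Q_0,\qquad Q_0=-0.035y^2+0.14y^3.$$

Define also

$$G=e^Q-1,\quad S=1+0.94P+0.06G,\quad\bar h=\gamma-(1-y)S,\quad\Psi=1-0.94f_0+2P-0.94G.$$

Set $\zeta=(g_1-P,\,z_2-Q,\,z_3,z_4,\dots)$ and $\tilde g=(g_1-P,\,g_2-G,\,g_3,g_4,\dots)$, both extended by zero to $j\le0$. With unit vectors $e_j$, Eq. (4.1) is exactly

$$\dot\zeta=\mathcal L\tilde g+\big[g_1(\mathcal L\tilde g)_1+\Psi\zeta_1\big]e_1+(1-y)(0.94\tilde g_1+0.06\tilde g_2)(P'e_1+Q'e_2)+\sum_{i=1}^4r_ie_i, \tag{4.5}$$

where

$$r_1=(1+P)\big[\Psi+\tfrac12(\gamma f_0-S)-\bar hP_0'/P_0\big],\qquad r_2=-0.06\,yS/\gamma-0.94P+2G-\bar hQ_0',$$

$$r_3=-0.06P-0.94G,\qquad r_4=-0.06G.$$

Finally, let

$$r=(r_2^2/25+r_3^2+25r_4^2)^{1/2},\qquad h=0.97+1.02y,\qquad M=(1.99/h)^{5.55/1.02}.$$

We need some inequalities between these elementary functions. They involve no solution of a differential equation and can be checked by substitution. For $-0.07\le y<1$ and the above range of $\gamma$,

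$$G\le0.033,\quad|(1-y)P'|\le0.35,\quad|(1-y)Q'|\le0.031,\quad M\sqrt{1-y}\,|r_1|\le0.08, \tag{4.6}$$

$$0.697-\Psi-0.94(1-y)P'\ge0.3+0.1f_0+\frac2{M-1}. \tag{4.7}$$

The first four rows of the following table give rounded values for $\gamma=2$. The last two give upper bounds, for all our $\gamma$, on the interval ending at that $y$; the first interval starts at 0. All entries are multiplied by $10^3$.

| $y$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 | 0.98 |
|---|---|---|---|---|---|---|---|---|---|---|
| $G$ | −0.37 | −0.97 | −1.07 | 0.04 | 2.96 | 8.18 | 15.9 | 25.3 | 32.1 | 10.2 |
| $r_1$ | 0.6 | 0.4 | −0.9 | −2.4 | −2.5 | 1.5 | 14 | 43 | 122 | 465 |
| $r_2$ | −1.8 | −3.4 | −4.1 | −3.5 | −1.4 | 3.0 | 11.6 | 28.7 | 63.6 | 114 |
| $r_3$ | 0.27 | 1.42 | 2.86 | 4.05 | 4.56 | 4.05 | 2.60 | 1.25 | 5.11 | 39.4 |
| $Mr/h\le$ | 14 | 25 | 28 | 28 | 23 | 17 | 12 | 11 | 13 | 26 |
| $\lvert G\rvert/h\le$ | 1 | 1 | 1 | 1 | 3 | 6 | 10 | 15 | 18 | 18 |

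On $[0.98,1)$ we have $|G|\le0.011+0.0301\ln[0.02/(1-y)]$, $r\le0.08+1.07|G|$ and $M/h\le0.54$. Adding the contributions,

$$\int_0^1\frac{Mr}h\,dy<0.021,\qquad\int_0^1\frac{|G|}h\,dy<0.0076. \tag{4.8}$$

**A barrier.** Define $B(y)$ by

$$hB'=\big(5.55+3.67|G|+0.18/M\big)B+r,\qquad M(0)B(0)=0.035. \tag{4.9}$$

Since $hM'=-5.55M$, Eq. (4.8) gives

$$MB\le(0.035+0.021)\exp\big(3.67\times0.0076+0.18/5.55\big)<0.0596. \tag{4.10}$$

For $y<0$ we have $MB\ge0.0349-\int_y^0Mr/h$. This integral is below $0.0016$, so $MB\ge0.033$ everywhere.

By (4.3), the initial value of $N$ obeys

$$N\le0.00806\,\big[0.0036-(|z_0|-0.0066)_+^2\big]^{1/2}+(P^2/625+Q^2/25)^{1/2}.$$

With this bound, $MN+\int_y^0Mr/h$ is an explicit function of $z_0$. Its maximum lies near $z_0=-0.05$ and is below $0.0348$. Hence $N<B$ initially.

We show that $N\le B$ and $g_1\le0.027$ persist. While they hold, $|\zeta_2|\le0.3/M$ and $|z_3|\le0.06/M$. Since $0.06(1-y)(e^{Q+0.3/M}-1)\le0.0011+0.0053y$,

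$$\dot y=\gamma-(1-y)(0.94f_1+0.06f_2)\ge h. \tag{4.11}$$

For $y\le0$ we have $g_1\le P+25B\le0.0176$, and this bound on $g_1$ also holds initially. For $y\ge0$,

$$\dot z_1=0.06-0.94g_0+2g_1-0.94g_2-0.06g_3\le(0.127-0.94y)_+.$$

Thus $g_1\le0.0176+(1.027/0.97)(0.127^2/1.88)<0.027$, and the bound on $g_1$ cannot be the first to fail.

Suppose then that $N=B$. The contributions of (4.5) to $N\dot N$, besides $\Psi X_1^2$, are as follows.

(a) By (4.2), $\mathcal L\zeta$ gives at most $\Lambda N^2-0.7512\,[X_1^2+(\nu X_1+X_2)^2]$.

(b) The product of $X$ with the $j$-th weighted column of $\mathcal L$ is at most $C_j=2|X_j|+4.94(N^2-X_j^2)^{1/2}$ in absolute value. We have $|X_j|C_j\le3.67N^2$ and $X_j^2C_j\le3.21N^3$. Also $|\tilde g_2-\zeta_2|\le|G\zeta_2|+0.573\,\zeta_2^2$, and $|\tilde g_j-\zeta_j|\le0.511\,\zeta_j^2$ for $j\ge3$. So $\mathcal L(\tilde g-\zeta)$ gives at most $3.67|G|N^2+2.87X_2^2C_2+2.06N^3$.

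(c) The term $g_1(\mathcal L\tilde g)_1$ gives at most $2g_1X_1^2+0.23|g_1X_1|N$. For $-1<g_1\le0.027$ this is at most $0.054X_1^2+0.007N^2$.

(d) By (4.6), the term with $P'$ and $Q'$ gives at most $0.94(1-y)P'X_1^2+0.152|X_1|N+0.003N^2$.

(e) By (4.6) and $MN\ge0.033$, the residuals give at most $0.1\sqrt{f_0}\,|X_1|N+rN$.

By (4.7), the terms in $X_1^2$ outside the square $(\nu X_1+X_2)^2$ add up to at most $-(0.3+0.1f_0)X_1^2-2X_1^2/(M-1)$. The first part absorbs the terms in $|X_1|N$ at a cost $0.045N^2$. The second part, together with that square, is at most $-0.75X_2^2/M\le-12.5NX_2^2$. Since $X_2^2(2.87C_2-12.5N)\le0.87N^3$, we conclude that

$$\dot N<(5.55+3.67|G|+3N)N+r\le hB'\le\dot B.$$

The barrier is therefore never crossed. Equation (4.10) and $h\le\dot y\le2$ now give (4.4).

All these inequalities have room to spare, including their limits as $y\to1$. Replacing $0.06$ and $0.94$ by $\epsilon$ and $1-\epsilon$ in the equations and in the reference curve, we find that (4.4) persists for $s$ near $s_*$.

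## 5. Annihilation of a pair of kinks

We return to the MCH equation. For sequences let $\|a\|_*^2=\sum_{j\ge0}25^ja_j^2+\sup_{j<0}a_j^2$. Convolution with $\omega_n$ is bounded in this norm, uniformly for large $\ell$. We call a state *admissible* if

$$z\in\mathcal K,\qquad\ell_{-1}\ge1.001\,\ell,\qquad\ell_j\ge1.7\,\ell\quad(j\le-2),\qquad\|\sqrt{\mathcal E}\|_*\le\ell^2e^{-\ell}. \tag{5.1}$$

We prove that *an admissible state loses the kinks 0 and 1, and after a time $(T+o(1))/\Omega$ it is admissible again, with kink 3 as the new kink 0.* All estimates are uniform over admissible states. In each stage the assumptions of Sect. 3 are recovered with strict inequalities, so they persist by continuity.

**Slow stage.** Fix a small $\varsigma>0$. While $z$ is bounded, $\|\Phi\|_*\lesssim e^{-\ell}$. By (3.9), the errors in (3.10) and the term $c_2A\dot\xi$ add up to $O(1/\ell)$ over a time $O(1/\Omega)$. By (3.2), $F_j=8e^{-\ell}(f_j-f_{j-1})(1+o(1))$ uniformly for $j\ge1$. Gronwall's inequality shows that $z$ stays within $o(1)$ of the solution of (4.1), in the weighted norm, up to $\tau=T-\varsigma$. The kinks move by $O(1)$.

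**Contraction.** From now on $o(1)$ refers to $\ell\to\infty$ followed by $\varsigma\to0$. This stage ends at the time $t_1$ when $\ell_0=16\ln\ell$. During it $\beta_j=o(\beta_0)$ for $j\neq0$, and (3.9) applies with $\|\bar\Phi\|_*\lesssim\beta_0$. The large coefficient $p_0$ does not multiply $\beta_0$ in (3.11). On average over times $\ell^2$, Eq. (3.10) therefore gives

$$(\dot\xi_{-1},\dot\xi_0,\dot\xi_1,\dot\xi_2)=\frac{\alpha\beta_0}4\Big[(p_{-1},\ p_{-1}+n_{-1}+n_0,\ -p_1-n_1-n_0,\ -p_1)+o(1)\Big]. \tag{5.2}$$

The other velocities are $o(\alpha\beta_0)$. Domain 0 shrinks while domains 1 and 2 grow. The stage lasts a time $o(1/\Omega)$, and $\int\beta_0\,dt\lesssim\ell^2$.

Let $\Delta\ell_2$ be the growth of domain 2. By (5.2), $\ell_1\le2\ell$ and $d\ell_2/|d\ell_0|\ge p_1/4$. Thus $\Delta\ell_2\ge0.0015\,\ell$.

The leading part of (5.2) conserves $e^{\alpha x_2}-e^{\alpha x_1}+e^{\alpha x_0}-e^{\alpha x_{-1}}$. Kink $-1$ moves to the right, and at the end $\alpha(x_1-x_0)=o(1)$. Hence $e^{-\alpha\Delta\ell_2}\ge1-e^{-s}+e^{-2s}-o(1)$, and so $\alpha\Delta\ell_2\le e^{-s}$.

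Ahead of the pair, the driving terms and the errors in (3.10) integrate to $o(1)$ in the weighted norm. The only remaining contribution is $\dot\xi_3=A_{32}\dot\xi_2$. It lowers $z_3$ by $k+o(1)$, where

$$0\le k=\int\frac{\alpha\,d\ell_2}{\sinh\alpha\ell_2}\le\frac{e^{-s}}{\sinh s}<0.0066. \tag{5.3}$$

This is the shift allowed for in (4.3).

**Final approach.** The rest of the cycle takes a time of at most $\ell^{21}$. By (3.9), the kinks with $|j|\ge J$ are then almost unaffected, if $J$ is a large fixed number. Their displacements are $o(1)$ in the weighted norm, and $\int D_{\pm J}\,dt$ is smaller than any prescribed power of $1/\ell$.

We therefore work in a window cut off smoothly in the middle of domains $\pm J$. It extends to $-\infty$ if there are fewer kinks. Boundary fluxes and the $\beta_j$ with $j\ne0$ contribute $O(\ell^{-200})$ to the estimates below, and we omit them.

Let $D$ and $\mathcal E$ be the unweighted quantities in the window. Let $E$ be its free energy, minus $E_0$ for each kink other than 0 and 1. Then $\dot E=-D$. Expanding around $U$, the deficit $\Delta=2E_0-E$ satisfies

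$$\tfrac12\beta_0\le\Delta+\mathcal E\le2\beta_0.$$

At $t_1$ the deficit is of order $\ell^{-16}$, and it increases. Therefore $\mathcal E\le2\beta_0$, which preserves the bound on $w$ in (3.3) if $d_0$ is large enough. By (3.4)-(3.5), $\beta_0\lesssim\sup|m|\lesssim\sqrt{\ell D}$, so that $\dot\Delta\gtrsim\Delta^2/\ell$. Hence $\ell_0$ reaches $d_0$ at a time $t_2\le t_1+C\ell^{17}$. Up to then

$$\Pi(t)\equiv\int_{t_1}^t\sqrt D\,dt=\int\frac{d\Delta}{\sqrt D}\lesssim\sqrt\ell\,\ln\ell, \tag{5.4}$$

and no kink moves by more than $C\Pi$.

**Collision.** We argue by compactness. Take any sequence $\ell\to\infty$ and any sequence of spatial origins. A subsequence of $u(\cdot,t_2+\cdot)$ converges locally to a solution of (3.1) with $\alpha=0$. Its initial value is within $Ce^{-d_0/2}$, in $H^1$, of a constant $\pm1$, of a kink, or of the pair. In the first two cases, decrease of the free energy and coercivity keep the solution that close to the constant or to a translated kink.

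In the third case we may suppose that $Z=u-1\in H^1$. The initial free energy lies between $2E_0-Ce^{-d_0}$ and $2E_0$. There is no nonconstant stationary solution of this kind, so it drops strictly below $2E_0$. It is always at least $2\int_{\min u}^1\sqrt{2W}$. Thus $u$ stays away from $-1$, and $Z$ is bounded in $H^1$.

Choose times tending to infinity at which $\|m_x\|_2\to0$. At these times $\sup|Z|\to0$, since otherwise translates would converge to a nonconstant stationary solution. From $m_x=(\partial_x^2-W''(u))Z_x$ it follows that $\|Z_x\|_2\to0$.

For the long waves we use a Fourier splitting[14]. The transform obeys

$$\hat Z_t=-k^2(1+k^2)\hat Z+k^2\,O(\|Z\|_2^2),$$

so $|\hat Z(k,t)|\le|\hat Z(k,0)|+C$. Small wavenumbers thus contribute uniformly little to $\|Z\|_2$, and $Z\to0$ in $H^1$.

All these limit solutions are bounded by a common constant. A continuity argument then justifies the passage to the limit on any bounded time interval. At some time $t_3=t_2+O(1)$, therefore, $u$ is uniformly close to an array without the pair. The other kinks have moved by $O(1)$. The dissipation is at least that of the limit solution, up to $o(1)$, so $E(t_3)\lesssim e^{-d_0}$.

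On $[t_2,t_3]$ the difference $u-U(t_2)$ solves a uniformly parabolic equation with source $\Gamma R$. The weighted $H^1$ Gronwall estimate carries (3.9) across this interval for the distant kinks.

**Relaxation.** We now use the array without the pair. Then $E=\mathcal E$ is small and decreasing, which preserves the bound on $w$ in (3.3). We must show that the released mass does not disturb the kinks ahead. For this we combine distance, energy and dissipation, following an idea of Refs. 15 and 16.

Let $U^0$ be the array of the surviving kinks at their positions $x_j^0=x_j(t_1)$. Put $H=\langle u-U^0,\Gamma^{-1}(u-U^0)\rangle$, with $u-U^0$ cut off to the window. The kernel of $\Gamma^{-1}$ is $O(\ell)$, so $H(t_1)\lesssim\ell\ln^2\ell$. Moreover $|d\sqrt H/dt|\le\sqrt D$, so the same bound holds at $t_3$.

Assume that $\Pi\le\ell^{0.6}$, and let $Y$ be the largest displacement of a surviving kink. Then $Y\lesssim\ell^{0.6}$. Testing $u-U^0$ with a plateau of height 1 and width $C\ell^{0.6}$ around that kink improves this to

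$$Y\lesssim\ell^{0.3}\|w\|_2+\ell^{-0.3}\sqrt H\lesssim\ell^{0.3}.$$

By coercivity and (3.6),

$$\tfrac12\dot H=\langle w,m\rangle+\langle U-U^0,m\rangle\le-C^{-1}E+C(1+Y)^{3/2}\sqrt D.$$

Hence $\int_{t_3}E\,dt\lesssim\ell^{1.05}$. Integrating by parts, $\int_{t_3}(1+t-t_3)D\,dt\lesssim\ell^{1.05}$. Schwarz's inequality gives $\Pi\lesssim(\ell^{1.05}\ln\ell)^{1/2}$, so the assumption $\Pi\le\ell^{0.6}$ is never violated.

For $3\le j\le J$, test (3.1) with the fixed function $\phi_j$ built on the positions $x_k^0$. By (3.6),

$$\Big|\int[u(t)-u(t_1)]\,\phi_j\,dx\Big|\lesssim\ell^{-1}\sum_{|k-j|\le1}\int_{t_1}^t|m(x_k^0)|\,dt\lesssim\ell^{-1}\ell^{0.3}\ell^{0.6}=o(1).$$

The collision interval contributes only $O(1/\ell)$ here. For $t\ge t_3+\ell^3$, $w$ is negligible by (3.9), and the left-hand side equals $2|x_j-x_j^0|+O((1+Y)^2/\ell)$. Thus $x_j-x_j^0=o(1)$. A further use of (3.9) gives $\|\sqrt{\mathcal E}\|_*\lesssim\ell e^{-\ell}$ for $t_1+\ell^{19}\le t\le t_1+\ell^{21}$.

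We end the cycle at any such time, renumber the kinks and change $u$ into $-u$. The new lengths satisfy

$$z^{\rm new}=(z_3(T)-k,\ z_4(T),\ z_5(T),\dots)+o(1),\qquad1.001\,\ell<\ell_{-1}^{\rm new}<1.1\,\ell. \tag{5.5}$$

By (4.4) and (5.3), $z^{\rm new}\in\mathcal K$. The merged domain is longer than $2\ell$.

Let $d_j$ be the displacement of kink $j<0$ over the cycle. By (5.2), $-o(\ell)\le d_{-1}\le\ell$. By (5.2) and (3.9), for $j\le-2$,

$$|d_j|\le\min\{o(\ell),\ \ell^{25}\omega_j+e^{-0.6\ell}\}. \tag{5.6}$$

Thus (5.1) is recovered, with one qualification: the lengths far behind the front may have decreased by these small amounts. We control their accumulation below.

## 6. Fronts faster than the marginal velocity

**The marginal velocity.** Apply Sect. 3 to $\psi_q+\varepsilon w_0$, with $w_0$ smooth and compactly supported. Use the norm $\|a\|^2=\sum_{j\in\mathbb Z}25^ja_j^2$. Now $\|\Phi\|\lesssim e^{-\ell}\|z\|$, so all errors in (3.9)-(3.10) are proportional to the perturbation. We may divide by $\varepsilon$ and let $\varepsilon\to0$.

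The leading equation is $dz/d\tau=\mathcal Lz$ on the whole lattice. By (4.2) and (3.9), the quantity $\|z\|+\ell^{-2}e^{\ell}\|\sqrt{\mathcal E}\|$ grows at most by a factor $e^\Lambda+o(1)$ per unit of $\tau$. The kink displacements are the sums $\sum_{i\ge j}z_i$, so they obey the same weighted bound. The linear perturbation is therefore at most

$$C\,5^{-x/\ell}\,e^{(\Lambda+o(1))\Omega t}\qquad\text{for all }t\ge0.$$

At $s_*$ we have $\Lambda/\ln5<3.412$. By continuity in $s$, statement 1 follows.

**Step initial conditions.** These have $z=0$, $w=0$ and $\ell_j\ge2\ell$ for $j<0$, so they are admissible. A kink left behind the front lowers its index by one in each cycle. Summing (5.6) over $e^{\ell/2}$ cycles, its total displacement at indices $j\le-2$ is $o(\ell)$. The corresponding lengths stay above $2\ell-o(\ell)$, and Sect. 5 can be iterated. In each cycle the front advances $3\ell$ in a time $(T+o(1))/\Omega$. Equation (4.4) gives (2.4) and statement 2.

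**The permanent front.** We look for a fixed point of the cycle. Consider states with infinitely many kinks on both sides, $x_0=0$, and

$$z\in\mathcal K,\qquad1.001\,\ell\le\ell_{-1}\le1.1\,\ell,\qquad1.7\,\ell\le\ell_j\le5\,\ell\quad(j\le-2).$$

Transport $w$ from each domain to an interval of length $\ell$, by a piecewise linear map which is a translation near the kinks. The orthogonality conditions then do not depend on the lengths. We require that the sequence of $H^1$ norms have $\|\cdot\|_*\le\ell^{3/2}e^{-\ell}$. These states are admissible. They form a convex set, which is compact in the product of the weak topologies.

We end the cycle a time $\ell^{20}$ after the strictly increasing quantity $\int_0^t\beta_0^2\,dt$ reaches $\ell^{-16}$. By (5.2), it does so within $O(\ell^{18})$ before $t_1$. Bounded solutions depend continuously on their data under locally uniform convergence, so the cycle is a continuous map. After it we truncate the lengths with $j\le-2$ to $[1.7\ell,5\ell]$. By Sect. 5 the resulting map sends our set into itself. The Schauder-Tychonoff theorem gives a fixed point.

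The truncation does not act at this point. The lengths with $j\ge-1$ are reproduced, so these kinks are all shifted by the same amount. Letting $j\to\infty$ shows that this amount is $3\ell$. Next, suppose that the new kink $j+1$ is at $x_{j+1}+3\ell$, with $j\le-2$. The new kink $j$ is the old kink $j+1$, so the new length before truncation is

$$3\ell-d_{j+1}\in[1.9\,\ell,\,4.1\,\ell]. \tag{6.1}$$

It is not truncated, and hence it equals $\ell_j$. The new kink $j$ is then at $x_j+3\ell$. By induction, the cycle reproduces $u$ up to a change of sign and a shift $3\ell$. Extending periodically in time we obtain (2.5), where the decay follows from the weighted bounds.

It remains to identify the wake. Let $\bar d$ be the upper limit, as $j\to-\infty$, of the largest displacement of kink $j$ during a cycle. By (6.1), the lengths far behind differ from $3\ell$ by $O(\bar d)$, so $\limsup\Phi_j\lesssim e^{-2\ell}\bar d$. Periodicity and (3.9) give $\limsup\sqrt{\mathcal E_j}\lesssim\ell e^{-2\ell}\bar d$. A cycle lasts $O(\ell e^\ell)$, and (3.9) then gives $\bar d\lesssim\ell^2e^{-\ell}\bar d$. Therefore $\bar d=0$, $\ell_j\to3\ell$ and $w\to0$. This completes statement 3.

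We close with the limits of the result. We have not estimated how large $\ell$ must be, nor the width of the interval of $s$. We have not proved that the permanent front is unique, or that it attracts step data beyond the first $e^{\ell/2}$ cycles. The reference curve of Sect. 4 suggests $T\approx0.68$, that is $v\approx4.4\,v_0$, but only (2.4) is proved. There is no conflict with the simulations of Refs. 1 and 2, which concern much shorter wavelengths. The effect appears when the range $a^{-1/2}$ of the non-gradient kinetic coefficient is comparable to the distance between kinks.

**References.**

1- M. San Miguel, R. Montagne, A. Amengual and E. Hernández-García, *Multiple front propagation in a potential non-gradient system*, arXiv preprint (1995).

2- R. Montagne, A. Amengual, E. Hernández-García and M. San Miguel, Phys. Rev. E **50**, 377 (1994).

3- W. van Saarloos, Phys. Rep. **386**, 29 (2003).

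4- M. Avery, M. Holzer and A. Scheel, *Selection mechanisms in front invasion*, arXiv:2512.07764.

5- A. Scheel, *Coarsening fronts*, Arch. Ration. Mech. Anal. **181**, 505 (2006).

6- A. Scheel, *Spinodal decomposition and coarsening fronts in the Cahn-Hilliard equation*, arXiv:1210.4444.

7- R. Goh and A. Scheel, *Pattern formation in the wake of triggered pushed fronts*, arXiv:1512.08601.

8- M. Avery, P. Carter and B. de Rijk, *Selection of pushed pattern-forming fronts in the FitzHugh-Nagumo system*, arXiv:2603.24851.

9- K. Kawasaki and T. Ohta, Physica A **116**, 573 (1982).

10- J. Carr and R. L. Pego, Comm. Pure Appl. Math. **42**, 523 (1989).

11- P. W. Bates and J. Xun, J. Differential Equations **111**, 421 (1994).

12- D. Antonopoulou, G. Karali and K. Tzirakis, arXiv:2105.11003.

13- P. Collet and J.-P. Eckmann, arXiv:nlin/0005024.

14- M. E. Schonbek, Arch. Ration. Mech. Anal. **88**, 209 (1985).

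15- F. Otto and M. G. Westdickenberg, SIAM J. Math. Anal. **46**, 720 (2014).

16- S. Scholtes and M. G. Westdickenberg, arXiv:1705.10985.
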